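\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{K\"ahler--Weyl manifolds carry all homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $m$ we construct a compact K\"ahler--Weyl, or locally conformally K\"ahler, manifold whose finite coverings map onto the fundamental group and onto the homology of every finite connected complex of dimension at most $m$. These manifolds have closed real hyperbolic manifolds as homotopy retracts, and have no non-constant holomorphic maps to K\"ahler manifolds. As applications we show that the Carlson--Toledo vanishing theorem has no K\"ahler--Weyl analogue in any degree, and that the Siu--Beauville theorem does not extend to all K\"ahler--Weyl manifolds.
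\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Some of the strongest topological restrictions on a compact K\"ahler manifold concern its continuous maps to other spaces. By the theorem of Siu~\cite{Siu} and Beauville~\cite[Appendix]{Cat}, a surjection of the fundamental group onto a surface group of genus $\geq 2$ forces a holomorphic fibration over a curve. Carlson and Toledo~\cite{CT} proved a similar statement for real hyperbolic targets of any dimension, and thereby found homology classes which cannot be pushed forward from any compact K\"ahler manifold.

K\"ahler--Weyl manifolds are the conformal analogues of K\"ahler manifolds. They comprise all complex surfaces and, in higher dimensions, the locally conformally K\"ahler manifolds; see~\cite{OV} for a comprehensive account. Kokarev and Kotschick~\cite{KK} set out to extend the topological restrictions of K\"ahler geometry to this class. Using the Weyl harmonic maps of~\cite{Kok}, they succeeded for the subclass of pluri-K\"ahler--Weyl manifolds:

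\begin{thm}[\cite{CT,KK}]\label{t:old}
Let $M$ be a closed pluri-K\"ahler--Weyl manifold and $N$ a closed real hyperbolic manifold. A homomorphism $\pi_1(M)\to\pi_1(N)$ either has cyclic image or factors through a holomorphic map from $M$ to a compact curve. In particular, every map $M\to N$ is zero on $H_k(M;\Z)$ for all $k\geq 3$.
\end{thm}

They asked whether the Siu--Beauville theorem holds for all K\"ahler--Weyl manifolds. Their subclass later turned out to consist of the complex surfaces, the K\"ahler manifolds and the Vaisman manifolds~\cite{MM}. On the other hand, some of K\"ahler Hodge theory does survive in complete generality: Pan and Sheng~\cite{PS} have proved the $dd^c$-lemma and the Lefschetz isomorphisms for generically twisted cohomology.

In this paper we prove that no restriction of the kind given by the last sentence of Theorem~\ref{t:old} holds for all K\"ahler--Weyl manifolds, for any target and in any degree. In fact one manifold, with its finite coverings, serves for all targets of a given dimension.

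\begin{thm}\label{t:main}
For every $m\geq 1$ there is a closed K\"ahler--Weyl manifold $M_m$ of complex dimension $4m+4$ with the following property. For every finite connected simplicial complex $X$ of dimension $\leq m$ there are a finite connected covering $M'$ of $M_m$ and a map $F\colon M'\to X\times S^1$ such that
\begin{itemize}
\item[I.] $F$ is surjective on fundamental groups, and
\item[II.] $F$ is split surjective on homology, with integral or with arbitrary local coefficients.
\end{itemize}
Moreover, every holomorphic map from $M'$ to a K\"ahler manifold is constant.
\end{thm}

The proof has two parts. In Section~\ref{s:constr} we start from a closed arithmetic hyperbolic manifold $N$ of any dimension $d\geq 2$, and construct a K\"ahler--Weyl manifold of complex dimension $2d+2$ which has $N\times S^1$ as a homotopy retract. As a complex manifold it is modelled on the Inoue--Hirzebruch surfaces~\cite{Ino} and their toric generalizations by Sankaran~\cite{San}, with a Lorentz cone as in Tsuchihashi's cusp singularities~\cite{Tsu} in place of an orthant. Locally conformally K\"ahler metrics were found on Inoue--Hirzebruch surfaces by Fujiki and Pontecorvo~\cite{FP}, and on all Kato surfaces by Brunella~\cite{Bru}; see~\cite{IOPR} for toric Kato manifolds. In those examples the fundamental group is cyclic. Our metric is obtained by gluing a toric metric to a potential similar to that of Oeljeklaus and Toma~\cite{OT}.

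In Section~\ref{s:hyp} we show that, for a suitable $N$, the finite coverings of $N$ map onto the homology of every finite connected complex in $\R^d$. This uses the hyperbolic manifolds of Charney and Davis~\cite{CD}, taken with wide collars as in Ontaneda's work~\cite{Ont}, and the virtual retractions of Bergeron, Haglund and Wise~\cite{BHW}. The idea of realizing all homology classes by the coverings of a single manifold is due to Gaifullin~\cite{Gai}.

Section~\ref{s:appl} contains applications, among them a negative answer to the question of Kokarev and Kotschick. In Section~\ref{s:post} we say what our method leaves undecided.

\section{Preliminaries and background}\label{s:pre}

\subsection{K\"ahler--Weyl geometry}

Let $(\Omega,\omega)$ be a simply connected K\"ahler manifold, and let a group $G$ act on it freely, properly discontinuously and holomorphically, with
$$
g^*\omega=\chi(g)\,\omega
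$$
for a homomorphism $\chi\colon G\to\R_{>0}$. The conformal class and the Levi-Civita connection descend to $\Omega/G$, where they form a K\"ahler--Weyl structure. Every metric in this conformal class is locally conformally K\"ahler, and its Lee class is, up to sign, $\log\chi\in H^1(\Omega/G;\R)$. We say that a function $\varphi$ has \emph{weight $\chi$} if $\varphi\circ g=\chi(g)\varphi$ for all $g\in G$.

We shall glue potentials using the regularized maximum of real numbers $t_1,\dots,t_k$ with parameters $c_1,\dots,c_k>0$; see~\cite[Lemma~I.5.18]{Dem}. This is a smooth, convex, non-decreasing function of the $t_j$, which lies between $\max t_j$ and $\max (t_j+c_j)$ and commutes with adding a constant to all the $t_j$. It is symmetric in the pairs $(t_j,c_j)$, and homogeneous of degree one in $(t,c)$. The pair $(t_j,c_j)$ may be omitted if $t_j+c_j\leq t_i-c_i$ for some $i$. The regularized maximum of strictly plurisubharmonic functions is strictly plurisubharmonic.

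\subsection{Arithmetic hyperbolic manifolds}\label{ss:arith}

Fix $d\geq 2$. Let $\Lambda=\Z[\sqrt2]^{d+1}$, with basis $e_0,\dots,e_d$ and with the bilinear form
$$
\langle x,y\rangle=-\sqrt2\,x_0y_0+x_1y_1+\dots+x_dy_d \ .
$$
The two real embeddings of $\Z[\sqrt2]$ give a splitting
$$
V=\Lambda\otimes_{\Z}\R=V_1\oplus V_2 \ ,\qquad n=\dim V=2d+2 \ ,
$$
in which $V_1$ is Lorentzian and $V_2$ is Euclidean. From now on $y_1$ and $y_2$ denote the components of $y\in V$ in this splitting. Let $C\subset V_1$ be the open cone of future timelike vectors, and put $\rho(y_1)=\sqrt{-\langle y_1,y_1\rangle}$. On $C$ the function $\rho$ is concave, $-\log\rho$ has positive definite Hessian, and $\{\rho=1\}$ is hyperbolic space $\HH^d$. The subgroup $\Gamma_0\subset SO(\Lambda)$ preserving $C$ is a cocompact lattice in the isometry group of $\HH^d$, see~\cite{Bor}.

Let $u$ be the automorphism of $\Lambda$ given by multiplication with the unit $\lambda=3+2\sqrt2$. It commutes with $\Gamma_0$, and acts by $\lambda$ on $V_1$ and by $\lambda^{-1}$ on $V_2$. These eigenspaces are Galois conjugate, so no proper rational subspace of $V$ contains $V_2$. In other words, $V_2$ has dense image in the torus $V/\Lambda$.

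For an integer $q\geq 3$ let $\Gamma(q)\subset SO(\Lambda)$ be the torsion-free subgroup of elements congruent to $1$ modulo $q$. The following observation goes back to~\cite{MR}.

\begin{lem}\label{l:spin}
If $q$ is sufficiently divisible, then $\Gamma(q)\subset\Gamma_0$.
\end{lem}
\begin{proof}
Put $k=\Q(\sqrt2)$. As $SO(\Lambda)$ is finitely generated, its image in $k^*/k^{*2}$ under the spinor norm is finite. For each non-trivial element of the image choose a prime $\mathfrak p$, of odd residue characteristic $p$, at which it is not a square. If $p$ divides $q$, then $\Gamma(q)$ lies in a pro-$p$ subgroup of the special orthogonal group over $k_{\mathfrak p}$, in which every element is a square. Hence, if $q$ is divisible by all these primes, $\Gamma(q)$ has trivial spinor norm, and so preserves $C$.
\end{proof}

A discrete group of isometries of $\HH^d$ is \emph{convex cocompact} if it acts cocompactly on a non-empty closed convex subset. We need the following result of Bergeron, Haglund and Wise, which rests on the theory of special cube complexes~\cite{HW}.

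\begin{thm}[{\cite[Theorem 1.4]{BHW}}]\label{t:BHW}
If $q$ is sufficiently divisible, then for every convex cocompact subgroup $H\subset\Gamma(q)$ there are a subgroup $\Gamma'\subset\Gamma(q)$ of finite index containing $H$, and a homomorphism $\Gamma'\to H$ which is the identity on $H$.
\end{thm}

This is proved in~\cite{BHW} for one congruence subgroup. The property passes to subgroups of finite index by restricting the retraction.

\subsection{Toric varieties}

Let $T=(V\otimes\C)/\Lambda\cong(\C^*)^n$, and let $\im\colon T\to V$ be the imaginary part. A countable fan $\Sigma$ of unimodular cones in $V$ defines a Hausdorff complex manifold $T_\Sigma$, in which $E=T_\Sigma\setminus T$ is a divisor; cf.~\cite{Ful,Tsu}. An $n$-dimensional cone $\sigma$ is generated by a basis $v_1,\dots,v_n$ of $\Lambda$ over $\Z$. It gives a chart $U_\sigma\cong\C^n$, with coordinates $z_j=e^{2\pi i w_j}$ at the point $\sum w_jv_j\in T$. We write $t_j=\im w_j$. The closed unit polydisc $\Delta_\sigma\subset U_\sigma$ meets $T$ in $\im^{-1}(\sigma)$.

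We regard functions on $V$ as functions on $T$ by means of $\im$. Those with positive definite Hessian become strictly plurisubharmonic. A linear form vanishing on $\sigma\cap\tau$ is a combination of those $\log|z_j|$ for which $z_j$ has no zero on $U_\sigma\cap U_\tau$. It therefore extends to a pluriharmonic function on $U_\sigma\cap U_\tau$.

\section{K\"ahler--Weyl manifolds over hyperbolic manifolds}\label{s:constr}

The aim of this section is the following:

\begin{thm}\label{t:constr}
Let $\Gamma\subset\Gamma_0$ be torsion-free and of finite index, and let $N=\HH^d/\Gamma$. There are a closed K\"ahler--Weyl manifold $M$ of complex dimension $2d+2$ and maps
$$
N\times S^1\stackrel{s}{\longrightarrow} M\stackrel{\pi}{\longrightarrow} N\times S^1
$$
which induce isomorphisms of fundamental groups, and whose composition is homotopic to the identity.
\end{thm}

Put $G=\Gamma\times\langle u\rangle$ and $\chi(\gamma u^k)=\lambda^{-3k}$. The group $G$ preserves the open cones
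$$
D=C\times V_2\qquad\text{and}\qquad D^*=C\times(V_2\setminus\{0\}) \ .
$$
It acts freely, properly discontinuously and cocompactly on $C\cong\HH^d\times\R$, with quotient $N\times S^1$. The same is true of its action on the space of rays $D^*/\R_{>0}\cong\HH^d\times S^d\times\R$. On $D$ we consider the functions
$$
\nu=\rho(y_1)\,|y_2| \ ,\qquad
\beta=\Big(\frac{|y_2|}{\rho(y_1)}\Big)^{3/2} \ ,\qquad
\Phi=\frac{|y_2|^2}{\rho(y_1)} \ ,
$$
which are homogeneous of degrees $2$, $0$ and $1$. The function $\nu$ is $G$-invariant, whereas $\beta$, $\Phi$ and $\rho^{-3}$ have weight $\chi$. On $D^*$ we have
\begin{equation}\label{eq:scale}
\Phi=\beta\,\nu^{1/2} \ ,\qquad \rho^{-3}=\beta\,\nu^{-3/2} \ .
\end{equation}
Since $|y_2|^2/r$ is convex in $(y_2,r)$ and non-increasing in $r>0$, and $\rho$ is concave, the function $\Phi$ is convex.

\subsection{The fan}

We first replace $\Phi$ by a piecewise linear function.

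\begin{lem}\label{l:fan}
There are a $G$-invariant fan $\Sigma$ of unimodular cones, with support $D^*\cup\{0\}$ and locally finite in $D^*$, and a convex function $h$ on $D$ of weight $\chi$, such that
\begin{itemize}
\item[(a)] on each $n$-dimensional cone $\sigma$ the function $h$ agrees with a linear form $h_\sigma$, and $h_\sigma\neq h_\tau$ if $\sigma$ and $\tau$ are adjacent, and
\item[(b)] $\Phi\leq h\leq\kappa\Phi$ for some constant $\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
Every point of $D^*$ is interior to a cone spanned by finitely many vectors of $\Lambda\cap D^*$. By cocompactness, the translates of finitely many such cones cover $D^*$. Let $S$ be the union of the $G$-orbits of their generators. Only finitely many elements of $S$ lie over a compact set of rays in $D^*$. For $y\in D$ put
\begin{equation}\label{eq:h}
h(y)=\inf\Big\{\sum x_v\Phi(v) \ \Big|\ y=\sum x_v v,\ x_v\geq 0\Big\} \ ,
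\end{equation}
the sums being over finite subsets of $S$. Every point of $D$ is a sum of two points of $D^*$, so $h$ is finite. It is convex, hence continuous, and it is homogeneous and of weight $\chi$. The convexity of $\Phi$ gives $h\geq\Phi$, with equality on $S$. By cocompactness $h\leq\kappa\Phi$ for some $\kappa$.

Let $L\subset D^*$ be compact, and consider the linear forms $\ell\leq h$ which agree with $h$ at some point of $L$. They are the subgradients of $h$ along $L$, and so form a compact set. Write
$$
\ell(y)=\langle a_1,y_1\rangle+\langle a_2,y_2\rangle \ .
$$
Substituting $y_2=\rho(y_1)a_2/2\kappa$ in $\ell\leq\kappa\Phi$ gives
$$
\langle a_1,y_1\rangle\leq-\rho(y_1)|a_2|^2/4\kappa\qquad\text{for all } y_1\in C \ .
$$
As $\ell$ is positive somewhere on $D$, we must have $a_2\neq 0$, and then the inequality shows that $a_1\in C$. Thus $a_1$ ranges over a compact subset of $C$, and $|a_2|$ is bounded. If $y\in D^*$ satisfies $\rho(y_1)=1$ and $\ell(y)\geq\frac12\Phi(y)$, then
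$$
\tfrac12|y_2|^2+|\langle a_1,y_1\rangle|\leq|a_2|\,|y_2| \ .
$$
This bounds $|y_2|$ from above and away from zero, and confines $y_1$ to a compact subset of $\HH^d$. Hence there is a finite set $S_L\subset S$ such that $\ell<\frac12\Phi$ on $S\setminus S_L$, for all the forms $\ell$ under consideration.

Fix such an $\ell$, and let $S_\ell\subset S_L$ be the set of $v\in S$ with $\ell(v)=\Phi(v)$. We claim that $\{y\in D\mid h(y)=\ell(y)\}\cup\{0\}$ is the cone spanned by $S_\ell$. It contains this cone by~\eqref{eq:h}. Conversely, suppose $h(y)=\ell(y)$. Along a minimizing sequence in~\eqref{eq:h} we have
$$
\sum x_v\big(\Phi(v)-\ell(v)\big)\longrightarrow 0 \ .
$$
There is a $\delta>0$ with $\Phi-\ell\geq\delta\Phi$ on $S\setminus S_\ell$. Therefore the partial sums $r=\sum_{v\notin S_\ell}x_vv$ satisfy $\Phi(r)\to0$ and $\ell(r)\to0$. Their components $r_1$ lie in the bounded set $\overline C\cap(y_1-\overline C)$, so $r_2\to0$. Then $\langle a_1,r_1\rangle\to0$, which forces $r_1\to0$. Thus $y$ lies in the closed cone spanned by $S_\ell$, as claimed.

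These cones are rational and polyhedral. They cover $D^*$, and only finitely many of them meet $L$. They are strongly convex and contained in $D^*\cup\{0\}$, because $\ell$ is positive on $S_\ell$ and negative on $C\times\{0\}$. The cones of $\ell$ and $\ell'$ meet in the common face cut out by $\ell=\ell'$. Together with their faces they therefore form a $G$-invariant fan, which has all the required properties except unimodularity. There are finitely many orbits of cones. A non-zero cone has trivial stabilizer, since the stabilizer fixes its barycenter, the sum of its primitive generators.

It remains to subdivide equivariantly. Suppose we are given a $G$-invariant set of lattice points in $D^*$, none on a ray of the fan and no two in the same cone. Perform the star subdivisions at all these points. Let $e$ be the function which is linear on the new cones, equals $\Phi$ at the given points, and vanishes on the old rays. For small $\varepsilon>0$ the function $h-\varepsilon e$ is positive on $D^*$ and strictly convex across every wall, as there are only finitely many orbits of walls and rays. It has weight $\chi$, and a multiple of it satisfies~(b). Extended by zero, it is convex on $D$, because a generic segment avoids both $C\times\{0\}$ and the cones of codimension $\geq2$.

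Apply this step to the barycenters of the original cones of dimension $n,n-1,\dots,2$ in turn. In the resulting simplicial fan, a face of a given cone is determined by the dimensions of the original cones whose barycenters it contains. So distinct faces of one cone are never $G$-equivalent. Consequently no cone of this fan, or of any subdivision of it, contains two points of one $G$-orbit. We can now run the usual resolution of~\cite[Section 2.6]{Ful}, in which star subdivisions lower the multiplicities of cones, one orbit of points at a time. It terminates because the number of orbits of cones is finite.
\end{proof}

\subsection{The manifold}

The group $G$ acts on $T_\Sigma$, and preserves
$$
\Omega=\im^{-1}(D)\cup E \ .
$$
We extend $\nu$ to $\Omega$ by setting $\nu=\infty$ on $E$. From now on $\sigma$ and $\tau$ denote $n$-dimensional cones of $\Sigma$. Let $P_\sigma=\{|z_j|<e^{2\pi}\text{ for all }j\}\subset U_\sigma$, and for a constant $\nu_0>0$ put
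$$
B_\sigma=\{p\in\Omega\cap\overline{P_\sigma}\mid \nu(p)\geq\nu_0\} \ .
$$
Choose, equivariantly, closed cones $\sigma^+\subset D^*\cup\{0\}$ which contain $\sigma\setminus\{0\}$ in their interiors. A compact set of rays in $D^*$ meets only finitely many of them.

\begin{lem}\label{l:mfd}
The set $\Omega$ is open in $T_\Sigma$ and simply connected, and $G$ acts on it freely, properly discontinuously and cocompactly. For large $\nu_0$ the sets $B_\sigma$ are compact, form a locally finite family in $\Omega$, and satisfy $\im(B_\sigma\cap T)\subset\sigma^+$. The polydiscs $\Delta_\sigma$ cover $\{\nu\geq\nu_0\}$.
\end{lem}

\begin{proof}
If $y\in V$ tends to infinity at bounded distance from $\sigma$, then eventually $y\in\sigma^+$, and $\nu(y)\to\infty$. This applies to $y=\im p$ when $p\in T$ tends to a point of $E\cap U_\sigma$. Hence $\Omega$ is open and $\nu\colon\Omega\to[0,\infty]$ is continuous. It also shows that $\im(\overline{P_\sigma}\cap T)\setminus\sigma^+$ is bounded. Take $\nu_0$ larger than the values of $\nu$ on the part of this set lying in $D$; there are only finitely many orbits of cones to consider. Then $\im(B_\sigma\cap T)\subset\sigma^+$. It follows that $B_\sigma$ is closed in $\overline{P_\sigma}$, and so compact.

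Every point with $\nu\geq\nu_0$ has a neighbourhood $O$ such that $\im(O\cap T)$ lies over a compact set of rays in $D^*$. Since $B_\sigma\cap T$ is dense in $B_\sigma$, only finitely many $B_\sigma$ meet $O$. The sets $\Delta_\sigma\cap B_\sigma$ cover $\{\nu_0\leq\nu<\infty\}$, and by local finiteness they also cover $E$.

Thus the closed invariant set $\{\nu\geq\nu_0\}$ has a locally finite cover by compact sets, whose indices $G$ permutes freely and with finitely many orbits. The closed invariant set $\{\nu\leq\nu_0\}$ maps properly and equivariantly to $C$. So the action is properly discontinuous and cocompact on both, and hence on $\Omega$. It is free because $G$ is torsion-free.

Finally, as $E$ is a divisor, $\pi_1(\Omega)$ is a quotient of $\pi_1(\im^{-1}(D))=\Lambda$. This group is generated by the coordinate circles in a small polydisc around the origin of $U_\sigma$, and that polydisc lies in $\Omega$.
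\end{proof}

\subsection{The metric}

\begin{lem}\label{l:metric}
There is a K\"ahler form $\omega$ on $\Omega$ with $g^*\omega=\chi(g)\omega$ for all $g\in G$.
\end{lem}

\begin{proof}
We begin near $E$. Let $\sigma_j$ be the cone adjacent to $\sigma$ along the wall $t_j=0$. By Lemma~\ref{l:fan},
$$
h_{\sigma_j}-h_\sigma=-b_{\sigma,j}\,t_j\qquad\text{with } b_{\sigma,j}>0 \ .
$$
Choose numbers $c_\sigma>0$ with $c_{g\sigma}=\chi(g)c_\sigma$, so small that
\begin{equation}\label{eq:small}
2c_\sigma+c_\tau<b_{\sigma,j}\qquad\text{for all $j$, whenever } B_\sigma\cap B_\tau\neq\emptyset \ .
\end{equation}
This is possible because both sides scale by $\chi$, and there are finitely many orbits of such pairs. Put
$$
\varphi_\sigma=h_\sigma+\frac{c_\sigma}{ne^{4\pi}}\sum_j|z_j|^2 \ ,
$$
so that $0\leq\varphi_\sigma-h_\sigma\leq c_\sigma$ on $\overline{P_\sigma}$. For any $\tau$, the function $\varphi_\sigma-h_\tau$ is smooth and strictly plurisubharmonic on $U_\sigma\cap U_\tau$.

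Suppose that $p\in B_\sigma$ lies on the boundary of $P_\sigma$, so that $t_j(p)=-1$ for some $j$. Choose $\tau$ with $p\in\Delta_\tau$. On $\tau$ convexity gives $h_\tau=h\geq h_{\sigma_j}$. By continuity $(h_\tau-h_\sigma)(p)\geq b_{\sigma,j}$, and~\eqref{eq:small} yields
\begin{equation}\label{eq:drop}
\varphi_\tau-\varphi_\sigma>c_\sigma+c_\tau\qquad\text{near } p \ .
\end{equation}

For $p\in\Omega\cap T$ with $\nu(p)>\nu_0$, let $\psi(p)$ be the regularized maximum, with parameters $c_\sigma$, of those $\varphi_\sigma(p)$ for which $p\in P_\sigma$. By~\eqref{eq:drop}, the term $\varphi_\sigma$ does not contribute near the boundary of $P_\sigma$. Hence, near any point of $\Delta_\tau\cap\{\nu>\nu_0\}$, including the points of $E$, the function $\psi-h_\tau$ is the regularized maximum of a fixed finite set of smooth strictly plurisubharmonic functions. So $dd^c\psi$ extends to a K\"ahler form on $\{\nu>\nu_0\}$.

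The function $\psi$ has weight $\chi$. It lies between $h$ and $h+2\max c_\sigma$, the maximum being over the cones that occur. By equivariance, $c_\sigma/\beta$ is bounded on $\sigma^+\setminus\{0\}$ uniformly in $\sigma$. Using~\eqref{eq:scale} we find a constant $\kappa'$ with
\begin{equation}\label{eq:psi}
\nu^{1/2}\leq\psi/\beta\leq\kappa\nu^{1/2}+\kappa' \ .
\end{equation}

Away from $E$ we use a second function of weight $\chi$, namely
$$
\Psi=\tfrac12\Phi+A\rho^{-3} \ ,\qquad A>0 \ .
$$
Both summands are convex on $D$. The kernel of the Hessian of $\rho^{-3}$ is $V_2$, and on $V_2$ the Hessian of $\Phi$ is positive definite. Thus $\Psi$ is strictly plurisubharmonic on $\im^{-1}(D)$. By~\eqref{eq:scale},
$$
\Psi/\beta=\tfrac12\nu^{1/2}+A\nu^{-3/2} \ .
$$
Comparing with~\eqref{eq:psi}, we can fix $A$ so that $\psi\leq\frac34\Psi$ for $\nu_0<\nu\leq\nu_0+1$. We then have $\psi\geq\frac54\Psi$ wherever $\nu$ is sufficiently large.

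Let $\zeta$ be a smooth probability density with support in $[\frac34,\frac54]$ and mean $1$, and for $a,b>0$ put
$$
\mathfrak m(a,b)=\int\max(a,rb)\,\zeta(r)\,dr \ .
$$
This function is smooth, convex, non-decreasing and homogeneous of degree one, and its gradient is nowhere zero. So $\mathfrak m(\psi,\Psi)$ is strictly plurisubharmonic and of weight $\chi$ on $\{\nu_0<\nu<\infty\}$. It equals $\Psi$ for $\nu\leq\nu_0+1$, and $\psi$ for large $\nu$. Therefore $dd^c\mathfrak m(\psi,\Psi)$ extends to the required form on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:constr}]
By Lemmas~\ref{l:mfd} and~\ref{l:metric}, $M=\Omega/G$ is a closed K\"ahler--Weyl manifold with fundamental group $G$. Let $\pi\colon M\to C/G=N\times S^1$ classify its universal covering. The map $C\to\Omega$ sending $y_1$ to the class of $i(y_1,0)$ is equivariant, and descends to $s$. The composition $\pi\circ s$ induces the identity on the fundamental group of an aspherical manifold, and so is homotopic to the identity.
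\end{proof}

Although $M$ contains many rational curves, none of its topology is explained by a holomorphic map to a K\"ahler manifold:

\begin{prop}\label{p:nomaps}
Every holomorphic map from a finite connected covering of $M$ to a K\"ahler manifold is constant.
\end{prop}

\begin{proof}
We may assume that the covering corresponds to $G'=\Gamma'\times\langle u^k\rangle$. Lift the map to a map $\phi$ defined on $\Omega$. Let $\eta$ be the pullback of the K\"ahler form, and $\bar\eta$ its average over the compact torus $V/\Lambda$. This is a closed semi-positive $(1,1)$-form, invariant under the torus and under $G'$. As $\Omega$ is simply connected, there is a map $\mu\colon\Omega\to V^*$ with $d\mu(\xi)=\iota_\xi\bar\eta$ for the vector fields $\xi\in V$. For $g\in G'$ the difference $\mu\circ g-g\mu$ is constant. Since $u^k-1$ is invertible, we can add a constant to $\mu$ so that this difference vanishes for $g=u^k$. For any other $g$ it is then fixed by $u^k$, and so vanishes too.

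Let $\mu_2$ be the restriction of $\mu$ to $V_2$. The function $|\mu_2|\beta^{1/3}$ is $G'$-invariant, and bounded on each $B_\sigma\cap T$. So it is bounded on $\{\nu_0\leq\nu<\infty\}$. Take $p\in\im^{-1}(D)$ and $0\neq\xi\in V_2$. Along the line $t\mapsto p+it\xi$ both $\nu$ and $\beta$ tend to infinity as $t\to\pm\infty$, and hence $\mu(\xi)$ tends to zero. But the derivative of $\mu(\xi)$ along this line is $\bar\eta(\xi,J\xi)\geq0$. It follows that $\bar\eta(\xi,J\xi)$ vanishes identically, and then so does $\eta(\xi,J\xi)$. Thus $\phi$ is invariant under $V_2$, and by density under $V/\Lambda$. Being holomorphic, it is constant.
\end{proof}

\section{Realization of homology classes}\label{s:hyp}

We now choose the hyperbolic manifold. The result we need is:

\begin{thm}\label{t:hyp}
Let $q$ be sufficiently divisible, and $N=\HH^d/\Gamma(q)$. For every finite connected simplicial complex $X\subset\R^d$ there are a connected open neighbourhood $U$ with a retraction $U\to X$, a connected oriented $d$-manifold $U'$ with a proper map $U'\to U$ of degree one, and a finite connected covering $N'$ of $N$, such that the composition $U'\to U\to X$ factors through $N'$ up to homotopy.
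\end{thm}

Fix a number $R\geq3$, to be specified in terms of $d$ only, and write $\Gamma=\Gamma(q)$. We take $q$ as in Lemma~\ref{l:spin} and Theorem~\ref{t:BHW}, and so large that $q^2/2-1>\cosh 4R$. For $1\leq i\leq d$, call the hyperplanes $v^\perp\subset\HH^d$ with $v\in\Gamma e_i$ the \emph{walls of colour $i$}.

\begin{lem}\label{l:walls}
Let $v\in\Gamma e_i$ and $w\in\Gamma e_j$ be distinct. Then either $i\neq j$ and the corresponding walls are orthogonal, or these walls are at distance $>4R$. The group $\Gamma$ acts transitively on the points which lie on walls of all $d$ colours.
\end{lem}

\begin{proof}
The number $\langle v,w\rangle-\delta_{ij}$ is divisible by $q$. Its Galois conjugate has absolute value $\leq2$, because $v$ and $w$ give unit vectors in $V_2$. So it is zero, or of absolute value $\geq q^2/2$. In the second case $|\langle v,w\rangle|>\cosh4R$. In the first case $i\neq j$, since unit vectors of $V_2$ with product $1$ are equal.

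If $x$ lies on walls $v_1^\perp,\dots,v_d^\perp$ with $v_i\in\Gamma e_i$, then the $v_i$ are orthonormal. They span an orthogonal summand of $\Lambda$, whose complement is free of rank one. Comparing discriminants, we find a generator $v_0$ of the complement with $\langle v_0,v_0\rangle=-\sqrt2$. Choose its sign so that the isometry $g$ with $ge_i=v_i$ for all $i$ has determinant $1$. Modulo $q$ we have $v_i\equiv e_i$ for $i\geq1$. Orthogonality makes $v_0$ congruent to a multiple of $e_0$, and the determinant gives $v_0\equiv e_0$. Thus $g\in\Gamma$, and $g$ maps the point $o=e_1^\perp\cap\dots\cap e_d^\perp$ of $\HH^d$ to $x$.
\end{proof}

Let $s_v$ be the signed distance from $v^\perp$, given by $\sinh s_v(x)=\langle x,v\rangle$, and let $\theta_v$ be the function $s_v/R$ truncated at $\pm\frac12$. Define $f\colon\HH^d\to\R^d$ by the locally finite sums
$$
f_i(x)=\sum_{v\in\Gamma e_i}\big(\theta_v(x)-\theta_v(o)\big) \ .
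$$
The collars $\{|s_v|\leq R/2\}$ of the walls of colour $i$ are disjoint. Hence $f_i$ is Lipschitz with constant $1/R$. Modulo $\Z$ it equals $s_v/R$ on the collar of $v^\perp$, and $\frac12$ outside the collars. So $f$ descends to a map $N\to\R^d/\Z^d$. By Lemma~\ref{l:walls} the origin has exactly one preimage in $N$, near which this map is a diffeomorphism. Therefore it has degree $\pm1$, and $f_*\colon\Gamma\to\Z^d$ is surjective. This is the Charney--Davis map~\cite{CD}.

A \emph{chamber} is the closure of a component of the complement of the walls. The point of the next lemma is that the constant $r$ does not depend on $R$.

\begin{lem}\label{l:hull}
There are constants $R_0$ and $r$, depending only on $d$, such that for $R\geq R_0$ the closed convex hull of any connected union of chambers $Z$ lies within distance $r$ of $Z$.
\end{lem}

\begin{proof}
Let $x,y\in Z$ satisfy $\dist(x,y)\leq R$. We claim that they are joined in $Z$ by a path of length $\leq\dist(x,y)+3$. Choose chambers $P\ni x$ and $P'\ni y$ contained in $Z$. By Lemma~\ref{l:walls}, the walls which meet the ball of radius $2R$ around $x$ are pairwise orthogonal. Among them are all the walls $v_1^\perp,\dots,v_k^\perp$ which separate $P$ from $P'$. Let $\bar x$ and $\bar y$ be the orthogonal projections of $x$ and $y$ to the intersection of these $k$ walls. Then
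$$
x=\cosh\dist(x,\bar x)\,\bar x+\sum_j\langle x,v_j\rangle v_j \ ,
$$
and similarly for $y$. Since $\langle x,v_j\rangle\langle y,v_j\rangle\leq0$, we obtain
$$
\cosh\dist(x,y)\geq\cosh\dist(x,\bar x)\,\cosh\dist(\bar x,\bar y)\,\cosh\dist(\bar y,y) \ .
$$
So the broken geodesic through $x,\bar x,\bar y,y$ has length at most $\dist(x,y)+\log8$, and stays in the ball. For any other wall $v^\perp$ meeting the ball, $\langle\bar x,v\rangle$ and $\langle\bar y,v\rangle$ are positive multiples of $\langle x,v\rangle$ and $\langle y,v\rangle$. All four points therefore lie in the closed half-space bounded by $v^\perp$ which contains $P$ and $P'$. It follows that the first two segments lie in $P$ and the third lies in $P'$. This proves the claim.

Now let $c$ be a shortest path in $Z$ between two arbitrary points, parametrized by arc length. The claim gives
$$
|t-t'|-3\leq\dist(c(t),c(t'))\leq|t-t'|\qquad\text{for } |t-t'|\leq R \ .
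$$
By the local-to-global principle and the stability of quasi-geodesics~\cite[Chapitre 3]{CDP}, there are constants $R_0$ and $r_0$ such that, for $R\geq R_0$, any such path is within Hausdorff distance $r_0$ of the geodesic with the same endpoints. Finally, every point of the convex hull of $Z$ lies in a simplex of dimension $\leq d$ with vertices in $Z$, and such a simplex lies within a distance depending only on $d$ of the union of its edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hyp}]
Take $R\geq\max(3,R_0,r)$. This choice, and hence that of $q$, is independent of $X$. Let $W$ be an open neighbourhood of $X$ which retracts onto $X$. After a translation and a dilation we may assume that $0\in X$, and that $W$ contains all points at distance $\leq2$ from $X$ in the maximum norm. Let $K$ be the union of the closed unit cubes of the integer grid that meet $X$. Let $U$ be the component of the interior of $K$ containing $X$.

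Put $\hat N=\HH^d/\ker f_*$. The induced map $\hat f\colon\hat N\to\R^d$ is the pullback of $N\to\R^d/\Z^d$. It is therefore proper, and the origin has a single preimage, near which $\hat f$ is a diffeomorphism. Let $U'$ be the component of $\hat f^{-1}(U)$ containing this point. Suitably oriented, it maps properly to $U$ with degree one.

The function $f_i$ takes integer values exactly on the walls of colour $i$, and is strictly monotone across them. Since the walls through any point are orthogonal, the preimage of a closed unit cube of the grid is a union of chambers. Let $Z$ be the component of $f^{-1}(K)$ containing $o$, let $Q$ be its closed convex hull, and let $H$ be the stabilizer of $Z$ in $\ker f_*$. Then $Z/H$ is a component of the compact set $\hat f^{-1}(K)$, and it contains $U'$.

Lemma~\ref{l:hull} now has two consequences. Firstly, $Q/H$ is compact, so that $H$ is convex cocompact. Secondly, as each $f_i$ is Lipschitz with constant $1/R$, the set $f(Q)$ lies within distance $r/R\leq1$ of $K$. Thus $f(Q)\subset W$, and the map $U'\to X$ factors as
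$$
U'\subset Z/H\subset Q/H\longrightarrow W\longrightarrow X \ .
$$

By Theorem~\ref{t:BHW}, some subgroup $\Gamma'\subset\Gamma$ of finite index retracts onto $H$. Put $N'=\HH^d/\Gamma'$. The space $Q/H$ is a deformation retract of the aspherical manifold $\HH^d/H$. So the retraction is induced by a map $N'\to Q/H$, and the composition $Q/H\to N'\to Q/H$ is homotopic to the identity. Inserting it in the above factorization completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $d=2m+1$, so that every finite complex $X$ of dimension $\leq m$ embeds in $\R^d$. Take $N$ from Theorem~\ref{t:hyp}, and let $M_m$ be the manifold associated with it by Theorem~\ref{t:constr}. Given $X$, let $M'$ be the covering of $M_m$ with fundamental group $\pi_1(N')\times\Z$. It has $N'\times S^1$ as a homotopy retract. Define $F$ to be the composition
$$
M'\longrightarrow N'\times S^1\longrightarrow X\times S^1 \ .
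$$
Up to homotopy, the map $U'\times S^1\to U\times S^1\to X\times S^1$ factors through $F$. Its first arrow is a proper map of degree one between connected oriented manifolds. Such a map is surjective on fundamental groups, and by Poincar\'e duality with compact supports it is split surjective on homology with any local coefficients. The second arrow is a retraction, and has the same two properties. Hence so does $F$. The last assertion of the theorem is Proposition~\ref{p:nomaps}.
\end{proof}

\section{Further applications}\label{s:appl}

\subsection{Homology classes and domination}

A homology class of degree $\leq m$ in a path-connected space comes from a finite connected complex of dimension $\leq m$. Thus Theorem~\ref{t:main} gives:

\begin{cor}\label{c:classes}
Every integral homology class of degree $\leq m$ in every path-connected space is the image of a homology class of a finite covering of $M_m$.
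\end{cor}

Together with Theorem~\ref{t:old}, our construction also separates K\"ahler--Weyl manifolds from K\"ahler and Vaisman manifolds in the ordering given by maps of non-zero degree.

\begin{cor}
Let $M$ be as in Theorem~\ref{t:constr}, with $d\geq3$. Every map to $M$ from a closed pluri-K\"ahler--Weyl manifold of the same dimension has degree zero.
\end{cor}

\begin{proof}
A map of non-zero degree is surjective on rational homology. Its composition with $M\to N$ would then be non-zero on $H_d$, contradicting Theorem~\ref{t:old}.
\end{proof}

\subsection{Fibrations over curves}

\begin{cor}\label{c:SB}
In every even complex dimension $\geq6$ there is a closed K\"ahler--Weyl manifold whose fundamental group surjects onto that of a closed Riemann surface of genus $\geq2$, although none of its finite coverings has a non-constant holomorphic map to a curve.
\end{cor}

\begin{proof}
For $d=2$ the manifold $N$ in Theorem~\ref{t:constr} is itself such a surface. For $d\geq3$, apply Theorem~\ref{t:hyp} to a surface of genus two in $\R^d$, and Theorem~\ref{t:constr} to the resulting $N'$. In both cases Proposition~\ref{p:nomaps} excludes maps to curves.
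\end{proof}

This answers the question in~\cite[Section 6]{KK}. As noted there, the pluri-K\"ahler--Weyl hypothesis enters the proof of the Siu--Beauville theorem only through the pluriharmonicity of Weyl harmonic maps. So our manifolds have Weyl harmonic maps to hyperbolic surfaces which are not pluriharmonic. Moreover, for $d\geq3$ the K\"ahler--Weyl groups $\pi_1(N)\times\Z$ are among the central extensions that~\cite[Corollary 3.6]{KK} excludes in the pluri-K\"ahler--Weyl case.

\subsection{Hodge theory}

On a compact K\"ahler manifold, $H^k(\OO)$ is conjugate to the space of holomorphic $k$-forms. This is what lets one pass from cohomology classes to fibrations, cf.~\cite{Cat}. On our manifolds the relation breaks down completely.

\begin{prop}
For the map $F$ constructed in the proof of Theorem~\ref{t:main}, the composition
$$
H^k(X\times S^1;\C)\stackrel{F^*}{\longrightarrow}H^k(M';\C)\longrightarrow H^k(M';\OO)
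$$
is injective for all $k$. The universal covering of $M'$ has no non-constant holomorphic functions, and no non-zero holomorphic forms of positive degree.
\end{prop}

\begin{proof}
Let $G'=\pi_1(M')$. It suffices to prove injectivity with $X\times S^1$ replaced by $N'\times S^1\simeq D/G'$, and $M'$ by its open subset $\im^{-1}(D)/G'$. The map $\sum a_I\,dt_I\mapsto(i/2)^k\sum a_I\,d\bar w_I$ sends a $k$-form on $D$ to the $(0,k)$-part of its pullback. It identifies the de Rham complex of $D$ with the torus-invariant part of the Dolbeault complex of $\im^{-1}(D)$. Averaging a $G'$-invariant $\bar\partial$-primitive over $V/\Lambda$ therefore produces a $G'$-invariant $d$-primitive on $D$. This proves the first statement.

The Fourier components of a holomorphic function on $\Omega$ with respect to $V/\Lambda$ are holomorphic on $\Omega$, and are multiples of characters $e^{2\pi i\ell}$, with $\ell$ an integral linear form. Such a character is holomorphic along $E$ only if $\ell\geq0$ on all rays of $\Sigma$, and hence on $D^*$. Then $\ell$ vanishes on $V_2$, and so $\ell=0$. Thus holomorphic functions are constant. A holomorphic $k$-form with $k>0$, evaluated on vector fields from $V$, gives such a function. This function vanishes at the fixed points of the torus, so the form is zero.
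\end{proof}

\section{Postscript}\label{s:post}

Theorem~\ref{t:main} determines which homology classes come from K\"ahler--Weyl manifolds, but it does not determine the homotopy types or the fundamental groups of these manifolds. The map $F$ need not have a homotopy section, and we have no control over its kernel on $\pi_1$.

The classes we realize have degree well below the dimension of the manifold. We do not decide whether the \emph{fundamental} class of a K\"ahler--Weyl manifold of complex dimension $\geq3$ can have non-zero image in a real hyperbolic manifold. Nor does the construction say anything about the Siu--Beauville theorem in complex dimensions $3$, $4$ and $5$.

Finally, in all our examples the Lee class is non-zero on a central element of the fundamental group. We do not know whether the factor $\Z$ in $\pi_1(N)\times\Z$ can ever be removed when $N$ is a closed real hyperbolic manifold of dimension $\geq3$.

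\begin{thebibliography}{99}

\bibitem{BHW} N.~Bergeron, F.~Haglund and D.~T.~Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. \textbf{83} (2011), 431--448.

\bibitem{Bor} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem{Bru} M.~Brunella, \emph{Locally conformally K\"ahler metrics on Kato surfaces}, Nagoya Math. J. \textbf{202} (2011), 77--81.

\bibitem{CT} J.~A.~Carlson and D.~Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES \textbf{69} (1989), 173--201.

\bibitem{Cat} F.~Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, with an appendix by A.~Beauville, Invent. Math. \textbf{104} (1991), 263--289.

\bibitem{CD} R.~Charney and M.~W.~Davis, \emph{Strict hyperbolization}, Topology \textbf{34} (1995), 329--350.

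\bibitem{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{FP} A.~Fujiki and M.~Pontecorvo, \emph{Anti-self-dual bihermitian structures on Inoue surfaces}, J. Differential Geom. \textbf{85} (2010), 15--72.

\bibitem{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{Gai} A.~A.~Gaifullin, \emph{Universal realisators for homology classes}, Geom. Topol. \textbf{17} (2013), 1745--1772.

\bibitem{HW} F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{Ino} M.~Inoue, \emph{New surfaces with no meromorphic functions II}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 91--106.

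\bibitem{IOPR} N.~Istrati, A.~Otiman, M.~Pontecorvo and M.~Ruggiero, \emph{Toric Kato manifolds}, J. \'Ec. polytech. Math. \textbf{9} (2022), 1347--1395.

\bibitem{Kok} G.~Kokarev, \emph{On pseudo-harmonic maps in conformal geometry}, Proc. Lond. Math. Soc. \textbf{99} (2009), 168--194.

\bibitem{KK} G.~Kokarev and D.~Kotschick, \emph{Fibrations and fundamental groups of K\"ahler--Weyl manifolds}, preprint, 2008, revised July 2009.

\bibitem{MR} J.~J.~Millson and M.~S.~Raghunathan, \emph{Geometric construction of cohomology for arithmetic groups I}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981), 103--123.

\bibitem{MM} A.~Moroianu and S.~Moroianu, \emph{On pluricanonical locally conformally K\"ahler manifolds}, Int. Math. Res. Not. (2017), 4398--4405.

\bibitem{OT} K.~Oeljeklaus and M.~Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier \textbf{55} (2005), 161--171.

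\bibitem{Ont} P.~Ontaneda, \emph{Riemannian hyperbolization}, Publ. Math. IH\'ES \textbf{131} (2020), 1--72.

\bibitem{OV} L.~Ornea and M.~Verbitsky, \emph{Principles of locally conformally K\"ahler geometry}, Birkh\"auser, 2024; arXiv:2208.07188.

\bibitem{PS} C.~Pan and L.~Sheng, \emph{A generic twisted $dd^c$-lemma on compact locally conformally K\"ahler manifolds}, arXiv:2612.22422.

\bibitem{San} G.~K.~Sankaran, \emph{A class of non-K\"ahler manifolds}, T\^ohoku Math. J. \textbf{41} (1989), 43--64.

\bibitem{Siu} Y.-T.~Siu, \emph{Strong rigidity for K\"ahler manifolds and the construction of bounded holomorphic functions}, in: Discrete groups in geometry and analysis, Birkh\"auser, 1987, 124--151.

\bibitem{Tsu} H.~Tsuchihashi, \emph{Higher dimensional analogues of periodic continued fractions and cusp singularities}, T\^ohoku Math. J. \textbf{35} (1983), 607--639.

\end{thebibliography}

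\end{document}
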